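\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\HH{\mathbf{H}}
\def\PP{\mathbf{P}}
\def\OL{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\Per{\mathcal{P}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\bb{\overline{\beta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{iprob}{Problem}
\newtheorem{ithm}[iprob]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A compact geodesic curve on a Hilbert modular fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

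\begin{abstract}
We prove that the Hilbert modular fourfold of the field
\[K=\Q(\cos(\pi/15))\]
contains a compact Kobayashi geodesic curve which lies on no proper Shimura subvariety. Up to commensurability, only one such curve was known on any Hilbert modular variety. It was found by McMullen in dimension six, using the $(14,21,42)$ triangle group, and Calegari and Chen showed that no other triangle group can take its place. The new curve comes from an explicit Fuchsian group of signature $(0;2,5,6,30)$, which we realize as the monodromy group of a family of covers of the projective line.
\end{abstract}

\maketitle

{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

\subsection{The main results}

The link between non-arithmetic Fuchsian groups and Hilbert modular varieties goes back to Cohen and Wolfart~\cite{CW}, and it later became a basic tool in the study of Teichm\"uller curves~\cite{McMTeich,Moller}. Let $K$ be a totally real field of degree $d$, and let
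\[X_K=\HH^d/\SL_2(\OL_K).\]
A \emph{geodesic curve} on $X_K$ is a holomorphic map $V\to X_K$, from a hyperbolic Riemann surface or orbifold of finite area, whose lift $\HH\to\HH^d$ is an isometry for the Kobayashi metrics. This amounts to asking that one coordinate of the lift be an automorphism of $\HH$. We call the curve \emph{primitive} if it lies on no proper Shimura subvariety of $X_K$.

Teichm\"uller curves supply many primitive geodesic curves, and all of them have cusps. Compact ones are much harder to come by. There are none when $d=2$, since a compact geodesic curve on a Hilbert modular surface is a Shimura curve (see~\cite{McM} and~\cite[\S4]{Stover}). McMullen~\cite[Thm~1.9]{McM} found the first example, with $d=6$. It depends on the fact that the invariant quaternion algebra of the triangle group $\Delta(14,21,42)$ is split. Calegari and Chen~\cite{CC} then proved McMullen's conjecture that no other cocompact triangle group has this property. Triangle groups are therefore exhausted, and one is left with the following problem (cf.~\cite{McM} and~\cite[\S4]{Stover}).

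\begin{iprob}\label{prob}
Is McMullen's example the only compact primitive geodesic curve, up to commensurability? Do such curves exist in dimension less than six?
\end{iprob}

We answer both questions.

\begin{ithm}\label{main}
Let $K=\Q(\cos(\pi/15))$. The Hilbert modular fourfold $X_K$ contains a compact primitive geodesic curve.
\end{ithm}

To describe the curve, we recall a notion from~\cite{CW,SSW}, in the form needed here. Let $\PGL_2^+(\OL_K)$ be the image in $\PGL_2(K)$ of the matrices in $\GL_2(\OL_K)$ with totally positive determinant. It preserves the half planes $\HH$ and $-\HH$ under every embedding $\tau:K\to\R$.

\begin{df}\label{modular}
A Fuchsian group $\Gamma\subset\PGL_2^+(\OL_K)$ has a \emph{modular embedding} if for every $\tau:K\to\R$ there is a holomorphic map $f_\tau:\HH\to\pm\HH$ such that
\[f_\tau(\gamma z)=\gamma^\tau f_\tau(z)\qquad\text{for all }\gamma\in\Gamma.\]
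\end{df}

\begin{ithm}\label{group}
Let $v=2\cos(7\pi/15)$, so that $K=\Q(v)$. Let $\Gamma\subset\PGL_2^+(\OL_K)$ be generated by
\[
A=\begin{pmatrix}-1&-2\\1&1\end{pmatrix},\qquad
B=\begin{pmatrix}2-v^2&-2\\1&v-1\end{pmatrix},\qquad
T=\begin{pmatrix}v&0\\0&v+1\end{pmatrix}.
\]
\begin{enumerate}
\item $\Gamma$ is a cocompact Fuchsian group of signature $(0;2,5,6,30)$.
\item Its invariant trace field is $K$, and its invariant quaternion algebra is split.
\item It is not arithmetic, and it is not commensurable with a triangle group.
\item It has a modular embedding.
\end{enumerate}
\end{ithm}

The curve of Theorem~\ref{main} is a finite cover of $\HH/\Gamma$. It follows that the least dimension of a Hilbert modular variety with a compact primitive geodesic curve is three or four. We do not decide whether dimension three occurs, nor whether there are infinitely many commensurability classes of such curves.

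\subsection{Triangles and quadrilaterals}\label{sec:quad}

The substance of Theorem~\ref{group} is part~(4). For a triangle group the corresponding statement is automatic. The Galois conjugate of a fundamental triangle is another triangle. If it is hyperbolic, the Riemann mapping theorem carries the first to the second, vertices to vertices, and Schwarz reflection extends this map to $f_\tau$. The difficulty for triangle groups lies in making \emph{every} conjugate hyperbolic. Waterman and Maclachlan~\cite{WM} showed that this happens only finitely often in the cocompact case, and by~\cite{CC} it happens exactly eleven times.

For quadrilaterals there is a further obstruction, because a quadrilateral has a conformal modulus. In degree four we need four Galois conjugate quadrilaterals which are all hyperbolic and which all have the same modulus. The modulus is a transcendental function of the traces, so there is no arithmetic reason to expect this. Schmutz Schaller and Wolfart~\cite{SSW} and Ricker~\cite{Ricker} ruled out modular embeddings for several families of non-arithmetic quadrilateral groups. The first cocompact groups with a modular embedding which are neither arithmetic nor commensurable with triangle groups are due to Stover~\cite{Stover}, who found them inside non-arithmetic lattices of $\mathrm{PU}(2,1)$. In that setting some Galois conjugates are allowed to be bounded. A bounded conjugate does occur in his main example, which therefore gives no curve on a Hilbert modular variety.

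\subsection{The strategy}

We never compute a conformal modulus. The four maps $f_\tau$ will be period maps of a single family of algebraic curves, so they are holomorphic for the same complex structure from the start.

In \S\ref{sec:group} we show that $\Gamma$ is a quadrilateral group. In \S\ref{sec:finite} we write down a finite subgroup of $\mathrm{U}(2)$ whose projective image is icosahedral. It defines a local system on $\PP^1\smallsetminus\{0,x',x'',\infty\}$ which acts by complex reflections of order three at $x'$ and $x''$, and whose parabolic cohomology has dimension two. As $x'$ and $x''$ move, the local system runs through an orbit of length five. We obtain a projective local system of rank two on a Hurwitz curve of genus zero, and each of its Galois conjugates carries a Hodge decomposition. In \S\ref{sec:monodromy} we compute its monodromy group and find $\Gamma$. The monodromy around every puncture of the Hurwitz curve has finite order, so the punctures can be filled in. We do this in \S\ref{sec:complete}, where the proofs are finished.

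The method has several precedents. Uniformization by periods of cyclic covers is due to Picard and to Deligne and Mostow~\cite{DM}. Bouw and M\"oller~\cite{BM} realized triangle groups as monodromy groups by turning degenerate fibres into orbifold points. Related constructions appear in~\cite{CHL} and~\cite{GP}. The action of braids on parabolic cohomology is studied in general by Dettweiler and Wewers~\cite{DW}. The orbit of length five is also known: it corresponds to one of the icosahedral solutions of the sixth Painlev\'e equation in Boalch's list~\cite{Boalch} (see also~\cite{LT}). What is new is that the cohomology of one particular twist of this orbit uniformizes a compact curve and is split over~$K$.

\subsection{Preliminaries}

Throughout, we put
\[\zeta=e^{8\pi i/15},\qquad F=\Q(\zeta),\qquad \omega=\zeta^5,\qquad\lambda=\zeta^6 .\]
Thus $\zeta=\lambda/\omega$ is a primitive fifteenth root of unity, $\omega^3=\lambda^5=1$, and $v=-\zeta-\zeta^{-1}=0.20905\ldots$ We have
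\[\zeta^8-\zeta^7+\zeta^5-\zeta^4+\zeta^3-\zeta+1=0,\qquad v^4+v^3-4v^2-4v+1=0.\]
The second equation says that $v(v+1)(4-v^2)=1$. Hence
\begin{equation}\label{dets}
\det A=1,\qquad \det B=v(v+1)(2-v)=\frac1{2+v},\qquad \det T=\frac1{4-v^2}
\end{equation}
are totally positive units. The following lemma collects the traces that we need.

\begin{lemma}\label{table}
Let $a'=-\zeta^{12}A$, $b'=(\zeta^3-\zeta^2)B$ and $t'=(\zeta-\zeta^3)T$. Then
\[
\begin{aligned}
\det a'&=\zeta^9, &\det b'&=-\zeta^5, &\det t'&=-\zeta^4,\\
\tr a'&=0, &\tr b'&=1-\zeta^5, &\tr t'&=2\zeta^4-\zeta^3+\zeta-2,\\
\tr(t'^{-1}a')&=\zeta^{11}-\zeta^9,\quad &\tr(t'b')&=\zeta^3+\zeta^6,\quad &\tr(a'b')&=(\zeta^{-1}-1)(v^2+v-7).
\end{aligned}
\]
Moreover $\tr^2/\det$ is equal to $4\cos^2(\pi/m)$ on $A$, $BT$, $B$, $AT$, where $m=2$, $5$, $6$, $30$ respectively.
\end{lemma}

\begin{proof}
The determinants follow from~\eqref{dets}, since $2+v=-(\zeta-1)^2/\zeta$ and $4-v^2=-(\zeta-\zeta^{-1})^2$. For all the traces except that of $t'b'$, use
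\[
\begin{gathered}
\tr B=1+v-v^2=-\zeta^{-2}(1+\zeta+\zeta^2+\zeta^3+\zeta^4),\qquad \tr T=1+2v,\\
\tr(T^{-1}A)=v^2-4,\qquad \tr(AB)=v^2+v-7 .
\end{gathered}
\]
The diagonal entries of $t'$ are $\zeta^4-1$ and $(\zeta-1)(\zeta^3+1)$, and those of $B$ are $-\zeta^2-\zeta^{-2}$ and $-\zeta-1-\zeta^{-1}$. This gives $\tr(t'b')=-\zeta^9+\zeta^7+\zeta^2-1$. Adding $\zeta+1$ times the equation of $\zeta$ turns this into $\zeta^3+\zeta^6$. The last claim follows from the table, together with $\tr(AT)=1$ and $4-v^2=4\cos^2(\pi/30)$.
\end{proof}

These nine numbers determine the triple.

\begin{lemma}\label{recognize}
Let $a,b,t\in\GL_2(F)$ have the nine determinants and traces listed in Lemma~\ref{table}. Then $(a,b,t)$ is conjugate to $(a',b',t')$ by an element of $\GL_2(F)$.
\end{lemma}

\begin{proof}
The matrix $t'$ is diagonal with distinct eigenvalues, so we may assume that $t=t'$. The traces of $a$, $t^{-1}a$, $b$ and $tb$ then determine the diagonal entries of $a$ and $b$. The determinants give
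\[a_{12}a_{21}=a'_{12}a'_{21}\neq0,\qquad b_{12}b_{21}=b'_{12}b'_{21}.\]
Using also $\tr(ab)$, we see that $a_{12}b_{21}$ and $a_{21}b_{12}$ have the same sum and product as $a'_{12}b'_{21}$ and $a'_{21}b'_{12}$. The last two numbers are equal, because $A$ and $B$ have the same off-diagonal entries. So all four are equal. Conjugating by a diagonal matrix, we arrange that $a_{21}=a'_{21}$, and then all the entries agree.
\end{proof}

\section{The Quadrilateral}\label{sec:group}

In this section we prove parts (1), (2) and (3) of Theorem~\ref{group}.

\subsection{A fundamental domain}

For a real expression $q=k|z|^2+2l\re z+m$, and another such expression $q'$, put $(q,q')=ll'-(km'+k'm)/2$. If $(q,q)>0$, then $\{q\ge0\}$ is a hyperbolic half plane in $\HH$, and the reflection in its boundary is
\[z\longmapsto-\frac{l\bar z+m}{k\bar z+l}.\]
If $-(q,q')/\sqrt{(q,q)(q',q')}=\cos\theta$ with $0<\theta<\pi$, then the two boundaries cross, and the half planes intersect in a sector of angle $\theta$.

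\begin{proof}[Proof of Theorem~\ref{group}(1)]
Let $P\subset\HH$ be the region where the four expressions
\[
\begin{aligned}
q_0&=|z|^2-2, & q_A&=|z|^2+4\re z+2,\\
q_1&=2(v+1)-v|z|^2,\qquad & q_B&=(1-v)|z|^2-4\re z+2(2-v^2)
\end{aligned}
\]
are non-negative. We find
\[(q_0,q_0)=(q_A,q_A)=2,\qquad (q_1,q_1)=2\det T,\qquad (q_B,q_B)=2\det B,\]
\[(q_0,q_A)=0,\quad (q_A,q_1)=-\tr(AT),\quad (q_1,q_B)=\tr(BT),\quad (q_B,q_0)=-\tr B.\]
Here $\tr(AT)=1$, $\tr(BT)=-0.547\ldots$ and $\tr B=1.165\ldots$, so the last three products are negative. By Lemma~\ref{table}, the four pairs meet at angles $\pi/2$, $\pi/30$, $\pi/5$ and $\pi/6$.

The geodesics $q_0=0$ and $q_1=0$ are concentric semicircles. The geodesics $q_A=0$ and $q_B=0$ cross both of them, and lie on opposite sides of the imaginary axis, on which $q_A$ and $q_B$ are positive. So $P$ is a compact quadrilateral with the angles above. By Poincar\'e's polygon theorem, the reflections $s_0,s_A,s_1,s_B$ in its sides generate a discrete group with fundamental domain $P$. The orientation preserving subgroup has signature $(0;2,5,6,30)$. It is generated by $s_As_0$, $s_Bs_0$ and $s_0s_1$, and the formula for a reflection shows that these are $A$, $B$ and $T$.
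\end{proof}

\subsection{Commensurability invariants}

Recall from~\cite[Ch.~3]{MR} that the invariant trace field of $\Gamma$ is generated by the numbers $\tr^2\gamma/\det\gamma$, and that its invariant quaternion algebra is generated over this field by the matrices $\gamma^2/\det\gamma$. Both depend only on the commensurability class.

\begin{proof}[Proof of Theorem~\ref{group}(2) and (3)]
The invariant trace field lies in $K$ and contains $4\cos^2(\pi/30)$, so it is $K$. The invariant quaternion algebra lies in $M_2(K)$, so it is $M_2(K)$. The algebra of an arithmetic Fuchsian group is ramified at all real places but one, so $\Gamma$ is not arithmetic. By~\cite{CC}, the only cocompact triangle group with split invariant quaternion algebra is $\Delta(14,21,42)$, whose invariant trace field has degree six. Hence $\Gamma$ is not commensurable with a triangle group.
\end{proof}

\section{An Icosahedral Group}\label{sec:finite}

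\subsection{Four mirrors}

Let a bar denote complex conjugation on $F$, and put
\[\varphi=-\lambda-\lambda^{-1}=\frac{1+\sqrt5}2,\qquad \beta=\varphi+\omega.\]
Then $\beta\bb=\varphi^2-\varphi+1=2$ and $\beta+\bb=2\varphi-1$. Let $W=F^2$, with coordinate functions $e_1,e_2\in W^*$. Define $e_i\in W^*$ for all $i\in\Z$ by
\[e_{i+1}=\beta_ie_i-e_{i-1},\qquad \beta_i=\begin{cases}\beta,&i\text{ even},\\ \bb,&i\text{ odd}.\end{cases}\]
Since $\beta\bb=2$, we obtain
\begin{equation}\label{relations}
\begin{gathered}
e_0=\bb e_1-e_2,\qquad e_3=\beta e_2-e_1,\qquad e_{i+4}=-e_i,\\
e_1=\beta e_0+e_3,\qquad e_2=e_0+\bb e_3 .
\end{gathered}
\end{equation}
Give $W^*$ the hermitian form, linear in the first variable, for which
\begin{equation}\label{gram}
\langle e_i,e_i\rangle=\langle e_{i+1},e_{i+1}\rangle=1,\qquad \langle e_{i+1},e_i\rangle=\frac{\beta_i}{1-\omega}
\end{equation}
when $i=1$. The identity $(1-\omega)^{-1}+(1-\omega^2)^{-1}=1$ shows by induction that~\eqref{gram} holds for every $i$. The Gram determinant is $1-2/3$, so the form is positive definite under every embedding of $F$.

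Let $r_i\in\GL(W)$ be the unitary reflection with mirror $\{e_i=0\}$ and eigenvalue~$\omega$. It acts on $f\in W^*$ by
\[f\circ r_i^{\pm1}=f+(\omega^{\pm1}-1)\langle f,e_i\rangle e_i .\]
In particular
\begin{equation}\label{move}
e_i\circ r_{i+1}^{-1}=e_i-\beta_{i+1}e_{i+1}=-e_{i+2},\qquad\text{so}\qquad r_{i+1}r_ir_{i+1}^{-1}=r_{i+2}.
\end{equation}

\subsection{An element of order five}

Define $c\in\GL(W)$ by
\[e_1\circ c=e_2,\qquad e_2\circ c=\varphi e_2-e_1,\]
and put $g=\lambda c$. The eigenvalues of $c$ are $-\lambda^{\pm1}$, so $c^5=-1$, and $g$ has projective order five.

\begin{lemma}\label{finite}
The following hold.
\begin{enumerate}
\item $e_0\circ c^2=\omega^2e_3$.
\item The group $G=\langle g,r_1,r_2\rangle$ is finite, and $W$ is absolutely irreducible.
\item Neither $g$ nor $gr_2r_1$ has $1$ as an eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e_1\circ c^2=\varphi e_2-e_1$ and $e_2\circ c^2=\varphi(e_2-e_1)$. Hence
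\[e_0\circ c^2=(\varphi-\bb)e_1+\varphi(\bb-1)e_2=-\omega^2e_1+(1+\varphi\omega^2)e_2=\omega^2e_3 .\]

The number $\omega^2/(1-\omega)$ is purely imaginary, so $\langle e_2,e_1\rangle+\langle e_1,e_2\rangle=\varphi$. It follows that $(e_2,\varphi e_2-e_1)$ has the same Gram matrix as $(e_1,e_2)$. Thus $G$ preserves the hermitian form. It also preserves the lattice $\OL_Fe_1+\OL_Fe_2$. The form is definite under every embedding, so $G$ is finite. It is not abelian, by~\eqref{move}, so $W$ is absolutely irreducible.

The eigenvalues of $g$ are $-1$ and $-\lambda^2$. By~\eqref{move}, the product $J=r_{i+1}r_i$ is independent of $i$, and $e_{i+2}\circ J=-\omega e_i$. Therefore
\[e_1\circ cJ=\omega(e_2-\bb e_1),\qquad e_2\circ cJ=\omega\big((1-\varphi\bb)e_1+(\varphi-\beta)e_2\big).\]
So $cJ$ has determinant $\omega^2$ and trace $\omega(1-\varphi)=-\omega(\lambda^2+\lambda^{-2})$. The eigenvalues of $gJ$ are thus $-\omega\lambda^3$ and $-\omega\lambda^{-1}$.
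\end{proof}

The image of $G$ in $\PGL(W)$ contains an element of order five and two non-commuting elements of order three, so it is the icosahedral group.

\section{The Monodromy}\label{sec:monodromy}

The main result of this section is Theorem~\ref{monodromy}, which identifies $\Gamma$ with a monodromy group.

\subsection{The base}

Consider spheres with four marked points $0,x',x'',\infty$. The fundamental group $\Pi$ of the complement is free on loops $\gamma_0,\gamma',\gamma''$ around $0,x',x''$, whose product is a loop around $\infty$. Let $\TT\simeq\HH$ be the Teichm\"uller space, and let $M$ be the group of mapping classes which fix $0$ and $\infty$. It is generated by the half twist $\sigma$ exchanging $x'$ and $x''$, and the Dehn twist $\delta$ about $\gamma_0\gamma'$. Put $\iota=\delta^{-1}\sigma^{-1}$. Under the usual identification $M\simeq\Gamma_0(2)/\{\pm1\}$, the elements $\sigma$ and $\delta$ become $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$, and
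\[M=\langle\sigma\rangle*\langle\iota\rangle\simeq\Z*\Z/2\Z .\]
The orbifold $\TT/M$ is a sphere with two punctures, encircled by $\sigma$ and $\iota\sigma$, and one cone point of order two, encircled by $\iota$. In the coordinate $(x'+x'')^2/x'x''$, these three points are $4$, $\infty$ and $0$.

A representation of $\Pi$ is a triple $(X,Y,Z)$. The Artin formulas for the action of braids give, up to simultaneous conjugation,
\begin{equation}\label{artin}
\sigma(X,Y,Z)=(X,\,YZY^{-1},\,Y),\qquad \iota(X,Y,Z)=(X,\,X^{-1}ZX,\,Y).
\end{equation}
Indeed, with these formulas $\iota\sigma(X,Y,Z)$ is conjugate to $(X,Y,(XY)Z(XY)^{-1})$, which is the effect of $\delta^{-1}$.

\subsection{Parabolic cohomology}

We consider the five representations of $\Pi$ on $W$ given by
\[S_i=(g,r_{i+1},r_i)\quad(i\in\Z/4\Z),\qquad S_*=(g,r_2,r_2).\]
By~\eqref{move} we have $\sigma S_i=S_{i+1}$. Since $e_1\circ g=\lambda e_2$, we have $\iota S_1=S_*$. So all five lie in the $M$-orbit of $S_1$, and all have image $G$.

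For such a representation $S$, let $H(S)\subset H^1(\Pi,W)$ be the \emph{parabolic cohomology}. It consists of the classes which vanish on the loop around each of the four marked points. It has a simple geometric description. A cocycle is a lift of $S$ to an action of $\Pi$ on $W$ by affine maps, and cohomologous cocycles give actions which are conjugate by a translation. The class is parabolic when each of the four loops has a fixed point. By Lemma~\ref{finite}(3), the loops around $0$ and $\infty$ always have exactly one, and we place that of $\gamma_0$ at the origin. Then $\gamma'$ and $\gamma''$ act by affine reflections with prescribed linear parts, and such a reflection is determined by its mirror. Hence:
\begin{quote}
$H(S)$ is the two-dimensional space of pairs of affine lines in $W$ which are parallel to the mirrors of the two reflections in $S$.
\end{quote}
For $S_i$ the two lines meet in a point $\xi\in W$, and this identifies $H(S_i)$ with $W$. We write $\xi_j=e_j(\xi)$, so that the $\xi_j$ satisfy the relations~\eqref{relations}. For $S_*$ the two lines are $\{e_2=\eta'\}$ and $\{e_2=\eta''\}$, and we use $(\eta',\eta'')$ as coordinates.

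A mapping class $m$ induces an isomorphism $H(S)\to H(mS)$, computed by applying~\eqref{artin} to the affine maps. An isomorphism of representations $mS\simeq S'$ then gives a map $H(S)\to H(S')$. By Schur's lemma, this map is well defined up to a scalar. We shall only need to conjugate by powers of $c$. Such a conjugation fixes $g$, and it replaces a mirror $\{f=y\}$ by $\{f\circ c^k=y\}$.

\begin{lemma}\label{moves}
Up to isomorphism, $\sigma$ and $\iota$ permute the five representations as
\begin{equation}\label{perm}
\sigma=(S_0\,S_1\,S_2\,S_3)(S_*),\qquad \iota=(S_1\,S_*)(S_2\,S_0)(S_3).
\end{equation}
The induced maps on parabolic cohomology are as follows, where a tilde marks the coordinates of the image.
\begin{enumerate}
\item $\sigma:H(S_i)\to H(S_{i+1})$ is the identity of $W$.
\item $\sigma:H(S_*)\to H(S_*)$ sends $(\eta',\eta'')$ to $((1-\omega)\eta'+\omega\eta'',\,\eta')$.
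\item $\iota:H(S_1)\to H(S_*)$ sends $\xi$ to $(\xi_1/\lambda,\,\xi_2)$.
\item $\iota:H(S_2)\to H(S_0)$ is given by $\tilde\xi_1=\xi_2/\lambda$ and $\tilde\xi_0=\omega^2\xi_3$.
\item $\iota:H(S_3)\to H(S_3)$ is given by $\tilde\xi_0=-\omega^2\xi_3/\lambda$ and $\tilde\xi_3=\omega\xi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ and $Z$ fix $\xi$, then so does $YZY^{-1}$. This proves (1). In (2), the map $Y$ multiplies the function $e_2-\eta'$ by $\omega$, so it carries the line $e_2=\eta''$ to the line $e_2=\eta'+\omega(\eta''-\eta')$.

For the remaining parts, note that $\iota$ acts on pairs of mirrors by
\[\big(\{e_{i+1}=\xi_{i+1}\},\{e_i=\xi_i\}\big)\longmapsto\big(\{e_i\circ c=\xi_i/\lambda\},\{e_{i+1}=\xi_{i+1}\}\big).\]
For $i=1$ this is (3). For $i=2$, compose the two linear forms with $c^{-2}$. By Lemma~\ref{finite}(1) they become $e_2\circ c^{-1}=e_1$ and $e_3\circ c^{-2}=\omega e_0$, which gives (4). For $i=3$ the second mirror is $\{e_0=\xi_0\}$, and we compose with $c^2$. The forms become $e_3\circ c^3=\omega e_0\circ c^5=-\omega e_0$ and $e_0\circ c^2=\omega^2e_3$, which gives (5). A unitary reflection with eigenvalue $\omega$ is determined by its mirror, so~\eqref{perm} follows as well.
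\end{proof}

\subsection{The Hurwitz curve}

Let $M_0\subset M$ be the stabilizer of the symbol $S_1$ in the permutation action~\eqref{perm}, and let $C^\circ=\TT/M_0$. This is an orbifold cover of $\TT/M$ of degree five. It has one cone point of order two, coming from the fixed point of $\iota$. It has four punctures, coming from the two cycles of $\sigma$ and the two cycles of
\[\iota\sigma=(S_0\,S_*\,S_1)(S_2\,S_3).\]
Its orbifold Euler characteristic is $-5/2$, so its genus is zero. The maps of Lemma~\ref{moves} define a representation
\[\rho:M_0=\pi_1^{\mathrm{orb}}(C^\circ)\longrightarrow\PGL(H(S_1)).\]

\begin{theorem}\label{monodromy}
In a suitable $F$-basis of $H(S_1)$, the image of $\rho$ is $\Gamma$. The loops around the four punctures of $C^\circ$ have images of orders $1$, $6$, $5$ and $30$.
\end{theorem}

\begin{proof}
Identify the five spaces with $W$ by means of the maps (1) and (3) of Lemma~\ref{moves}. The image of $\rho$ is then generated by the three remaining maps. Call the maps (5), (2) and (4) respectively $a$, $b$ and $t$. By~\eqref{relations}, their matrices on the column $(\xi_1,\xi_2)$ are
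\[
a=\omega\begin{pmatrix}\bb+\beta\zeta^{-1}&-1-\beta^2\zeta^{-1}\\[2pt] \bb^2+\zeta^{-1}&-\bb-\beta\zeta^{-1}\end{pmatrix},
\]
\[
b=\begin{pmatrix}1-\omega&\omega\lambda\\ \lambda^{-1}&0\end{pmatrix},\qquad
t=\begin{pmatrix}0&\lambda^{-1}\\ \omega^2&\bb\lambda^{-1}-\omega^2\beta\end{pmatrix}.
\]
We check the nine values of Lemma~\ref{table}. From (5) we read off $\tr a=0$ and $\det a=\lambda^{-1}=\zeta^9$. Next, $\tr b=1-\zeta^5$, $\det b=-\zeta^5$ and $\det t=-\omega^2/\lambda=-\zeta^4$. Since $\beta=\zeta^5-\zeta^6-\zeta^9$, we have
\[\tr t=(\zeta^4-1-\zeta^3)-(1-\zeta-\zeta^4)=2\zeta^4-\zeta^3+\zeta-2 .\]
Multiplying out, $\tr(tb)=\lambda^{-2}+\lambda=\zeta^3+\zeta^6$. By (4) and (5), the map $t^{-1}a$ multiplies the coordinate $\xi_3$ by $-\lambda^{-1}$. Its determinant is $-\omega$, so its other eigenvalue is $\omega\lambda$, and its trace is $\zeta^{11}-\zeta^9$. Finally,
\begin{equation}\label{trab}
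\tr(ab)=(\zeta^{-1}-1)(v^2+v-7),
\end{equation}
as is verified in Appendix~\ref{app}. By Lemma~\ref{recognize}, a change of basis turns $a$, $b$, $t$ into scalar multiples of $A$, $B$, $T$.

The two cycles of $\sigma$ have monodromy $1$ and $b$. The two cycles of $\iota\sigma$, followed from $S_0$ and from $S_2$, have monodromy $tb$ and $t^{-1}a$. In $\PGL_2(F)$, the element $TB$ is conjugate to $BT$, and $T^{-1}A=(AT)^{-1}$. The orders are now given by Lemma~\ref{table}.
\end{proof}

\section{Completing the Argument}\label{sec:complete}

\subsection{The period maps}

Use the basis of Theorem~\ref{monodromy} to identify $H(S_1)$ with $F^2$. Extend each embedding $\tau:K\to\R$ to $F$. Then $\rho^\tau$ has image $\Gamma^\tau\subset\PSL_2(\R)$. By~\eqref{dets}, the numbers $\tau(v)$ and $\tau(v)+1$ have the same sign. So $T^\tau$ is a hyperbolic element, with fixed points $0$ and $\infty$. Its conjugate by $A$ has fixed points $-2$ and $-1$. In particular, $\Gamma^\tau$ is non-elementary.

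\begin{lemma}\label{period}
For each $\tau$ there is a holomorphic map $\Per_\tau:\TT\to\pm\HH$ such that $\Per_\tau(mx)=\rho^\tau(m)\Per_\tau(x)$ for all $m\in M_0$.
\end{lemma}

\begin{proof}
For $x\in\TT$, the surjection $S_1:\Pi\to G$ defines a Galois cover $Y_x\to\PP^1$ with group $G$, branched over the four marked points. The compact Riemann surfaces $Y_x$ form a holomorphic family over $\TT$. Put $W^\tau=W\otimes_{F,\tau}\C$. A cohomology class on the unbranched part of $Y_x$ extends to $Y_x$ exactly when it vanishes on the loops around the punctures. As $G$ is finite, it follows that
\[H(S_1)\otimes_{F,\tau}\C=\big(H^1(Y_x,\C)\otimes W^\tau\big)^G .\]
The right side has a Hodge decomposition $H^{1,0}_x\oplus H^{0,1}_x$, and $H^{1,0}_x$ varies holomorphically with $x$. The cup product and a $G$-invariant inner product on $W^\tau$ define a hermitian form $h$ which does not depend on $x$. The two summands are orthogonal for $h$, which is positive on $H^{1,0}_x$ and negative on $H^{0,1}_x$.

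An element $m\in M_0$ changes the marking of the sphere and replaces the local system by an isomorphic one. So any matrix representing $\rho^\tau(m)$ carries $H_x^{1,0}$ to $H_{mx}^{1,0}$, and it preserves $h$ up to a positive scalar. Since $\Gamma^\tau$ is unbounded, $h$ is not definite. Thus $H^{1,0}_x$ is a line, which we take to be $\Per_\tau(x)\in\PP^1(\C)$.

This line lies in the round disc of $h$-positive lines. The disc is invariant under $\Gamma^\tau$, so its boundary contains the fixed points $0,\infty,-1,-2$ of the hyperbolic elements found above. The disc is therefore $\HH$ or $-\HH$.
\end{proof}

\subsection{Proof of Theorem~\ref{group}}

It remains to prove part (4). Fill in the four punctures of $C^\circ$ with points of orders $1$, $6$, $5$ and $30$, as in Theorem~\ref{monodromy}. We obtain a compact orbifold $C$ of signature $(0;2,5,6,30)$, and $\rho$ factors through a surjection
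\[\overline\rho:\pi_1^{\mathrm{orb}}(C)\longrightarrow\Gamma .\]
By Theorem~\ref{group}(1), the two groups are abstractly isomorphic. They are finitely generated and linear, hence Hopfian by Malcev's theorem. So $\overline\rho$ is an isomorphism.

Let $\widetilde C$ be the universal orbifold cover of $C$. The preimage of $C^\circ$ in $\widetilde C$ is $\TT/\ker\rho$, and its complement is discrete. Each $\Per_\tau$ descends to $\TT/\ker\rho$ and takes values in a disc. By Riemann's removable singularity theorem and the maximum principle, it extends to a holomorphic map
\[\Per_\tau:\widetilde C\longrightarrow\pm\HH,\]
which is equivariant for $\overline\rho^{\,\tau}$.

Let $\Per_1$ be the map attached to the given embedding of $K$. Choose a torsion-free subgroup $\Gamma_1\subset\Gamma$ of finite index. Then $\Per_1$ induces a holomorphic map of compact Riemann surfaces
\[\widetilde C/\overline\rho^{\,-1}(\Gamma_1)\longrightarrow(\pm\HH)/\Gamma_1\]
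which is an isomorphism on fundamental groups. The surfaces are aspherical, so this map is a homotopy equivalence. Being holomorphic, it has degree one and is biholomorphic. Hence $\Per_1$ is biholomorphic as well.

If the target of $\Per_1$ is $\HH$, put $f_\tau=\Per_\tau\circ\Per_1^{-1}$. If it is $-\HH$, put $f_\tau(z)=\overline{\Per_\tau(\Per_1^{-1}(\bar z))}$. The matrices in $\Gamma$ and $\Gamma^\tau$ are real, so in both cases $f_\tau$ satisfies Definition~\ref{modular}. \qed

\begin{remark}
The four conjugate structures of \S\ref{sec:quad} can now be listed. The pullback of the hyperbolic metric by $f_\tau$ is a cone metric on $\HH/\Gamma$. Modulo $2\pi$, its angles at the points of orders $2,5,6,30$ are the rotation angles of $A$, $(BT)^{-1}$, $B$, $AT$ under $\tau$, up to one common sign. The Gauss--Bonnet formula gives a positive area for only one sign, and it then leaves no room for an extra $2\pi$ at any point. The result is the following table.
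\begin{center}
\begin{tabular}{ccc}
\toprule
$\tau(v)$ & cone angles divided by $2\pi$ & area\\
\midrule
$2\cos(7\pi/15)$ & $1/2,\ \ 1/5,\ \ 1/6,\ \ 1/30$ & $11\pi/5$\\
$2\cos(11\pi/15)$ & $1/2,\ \ 3/5,\ \ 1/6,\ \ 7/30$ & $\pi$\\
$2\cos(13\pi/15)$ & $1/2,\ \ 4/5,\ \ 1/6,\ \ 11/30$ & $\pi/3$\\
$2\cos(\pi/15)$ & $1/2,\ \ 3/5,\ \ 1/6,\ \ 17/30$ & $\pi/3$\\
\bottomrule
\end{tabular}
\end{center}
\end{remark}

\subsection{Proof of Theorem~\ref{main}}

By weak approximation, choose $u\in K^\times$ such that $\tau(u)f_\tau$ takes values in $\HH$ for each of the four embeddings $\tau$. The map
\[f:\HH\longrightarrow\HH^4,\qquad f(z)=\big(\tau(u)f_\tau(z)\big)_\tau\]
is holomorphic, and it is equivariant for $\gamma\mapsto U\gamma U^{-1}$, where $U=\left(\begin{smallmatrix}u&0\\0&1\end{smallmatrix}\right)$. Its first coordinate is the automorphism $z\mapsto uz$.

The group $\Gamma\cap\PSL_2(\OL_K)$ contains all squares in $\Gamma$, so it has finite index. The matrix $U$ commensurates $\SL_2(\OL_K)$. Hence there is a torsion-free subgroup $\Gamma'\subset\Gamma$ of finite index with $U\Gamma'U^{-1}\subset\PSL_2(\OL_K)$. Then $f$ descends to a compact geodesic curve
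\[V=\HH/\Gamma'\longrightarrow X_K .\]

To see that $V$ is primitive, we first show that $\Gamma'$ is Zariski dense in $\PSL_2(\C)^4$. Each $\Gamma^\tau$ is non-elementary, so the Lie algebra of the Zariski closure surjects onto each factor $\mathfrak{sl}_2$. By Goursat's lemma, either it is all of $\mathfrak{sl}_2^4$, or its image in some pair of factors $\tau\neq\tau'$ is the graph of an automorphism. Automorphisms of $\mathfrak{sl}_2$ are inner. So in the second case $\tau$ and $\tau'$ agree on $\tr^2\gamma/\det\gamma$ for all $\gamma$ in a subgroup of finite index. These numbers generate $K$, by Theorem~\ref{group}(2), which is a contradiction.

Now suppose that $V$ lies on a Shimura subvariety. Its preimage in $\HH^4$ is a locally finite union of complete totally geodesic complex submanifolds. The connected curve $f(\HH)$ is contained in at least one of these, and in only finitely many. So one of them, say $D$, is preserved by a subgroup $\Gamma''$ of finite index in $U\Gamma'U^{-1}$. The infinitesimal transvections along the geodesics of $D$ generate a Lie subalgebra of $\mathfrak{sl}_2(\R)^4$ which is normalized by $\Gamma''$. By Zariski density it is an ideal. Thus $D$ is a product in which each factor is either $\HH$ or a point. No Galois conjugate of $\Gamma''$ fixes a point of $\HH$, so $D=\HH^4$, and the Shimura subvariety is all of $X_K$. \qed

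\appendix

\section{Remarks on computations}\label{app}

No step of the proof needs a computer. The longest calculation is~\eqref{trab}, which we give here. From the matrices for $a$ and $b$,
\[\omega^{-1}\tr(ab)=(1-\omega)(\bb+\beta\zeta^{-1})-\lambda^{-1}(1+\beta^2\zeta^{-1})+\omega\lambda(\bb^2+\zeta^{-1}).\]
Substitute $\zeta^{-1}=\omega\lambda^4$, $\varphi=-\lambda-\lambda^4$, $\beta^2=\varphi+(2\varphi-1)\omega$ and $\bb^2=1-\beta^2$. Using $\omega^2=-1-\omega$ and $\lambda^5=1$, the three terms become
\[
\begin{aligned}
(1-\omega)(\bb+\beta\zeta^{-1})&=(-3-\lambda-\lambda^3-3\lambda^4)+(-3+\lambda-2\lambda^3)\,\omega,\\
-\lambda^{-1}(1+\beta^2\zeta^{-1})&=(-2\lambda^2-\lambda^3-3\lambda^4)+(-\lambda^2-\lambda^3-\lambda^4)\,\omega,\\
\omega\lambda(\bb^2+\zeta^{-1})&=(-3-\lambda-2\lambda^2)+(-2-\lambda^2)\,\omega .
\end{aligned}
\]
Add them, use $1+\lambda+\dots+\lambda^4=0$, and multiply by $\omega$. This gives
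\[\tr(ab)=(4-2\lambda+\lambda^2+2\lambda^3)-(2\lambda+\lambda^2-2\lambda^3+4\lambda^4)\,\omega .\]
On the other hand,
\[(\zeta^{-1}-1)(v^2+v-7)=-\zeta^2+2\zeta+4-4\zeta^{-1}-2\zeta^{-2}+\zeta^{-3},\]
and the substitution $\zeta=\omega^2\lambda$ turns this into the same expression. Numerically, both sides are approximately $7.4525+6.7103\,i$.

\end{document}
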